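\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{const}[equation]{Construction}
\newtheorem{notn}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sdot}{S_{\bullet}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\asdc}{\mathcal{DC}at_{aug}^{st}}
\newcommand{\psdc}{\mathcal{DC}at_{*}^{st}}
\newcommand{\useg}{\mathcal{U}2\mathcal{S}eg}
\DeclareMathOperator{\id}{id}
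\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{2-Segal sets, rectangles, and the Waldhausen construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer identifies
unital 2-Segal sets with augmented stable double categories by means of the
$\sdot$-construction. We give a short, self-contained proof. It rests on two
observations: the path construction turns the axioms on one side into the
axioms on the other, diagram for diagram, and each level of the
$\sdot$-construction is the limit of a zigzag of bijections.
\end{abstract}

\maketitle

The $\sdot$-construction of Waldhausen \cite{Wald} builds a simplicial object
out of staircase-shaped diagrams of subobjects and quotients. For an exact
category, this simplicial object is a \emph{unital 2-Segal space} in the
language of Dyckerhoff and Kapranov \cite{DK}, or a \emph{decomposition space}
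in that of G\'alvez-Carrillo, Kock, and Tonks \cite{GKT}. Informally, an
$n$-simplex can be reassembled from the triangles in any triangulation of an
$(n+1)$-gon.

In \cite{BOORS}, Bergner, Osorno, Ozornova, Rovelli, and Scheimbauer proved a
converse in the discrete setting. Staircases make sense in any double category.
The role of bicartesian squares is then played by a condition called
\emph{stability}, and the role of the zero object by a set of objects called an
\emph{augmentation}. Their result, which we prove as Theorem~\ref{thm:main},
reads as follows.

\begin{mainthm}
The functor $\sdot$ from augmented stable double categories to unital 2-Segal
sets is an equivalence, and the path construction $\cP$ is an inverse to it.
Under this equivalence, pointed stable double categories correspond to reduced
unital 2-Segal sets.
\end{mainthm}

The theorem makes four assertions: each of the two functors takes values in the
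stated category, and each of the two composites is isomorphic to the identity.
In \cite{BOORS} these are proved one at a time. That $\sdot\cD$ is 2-Segal comes
from the Path Space Criterion and a double induction which extends double
functors across a staircase. That $\cP X$ is a double category comes from a
recognition principle and a comparison of two candidate compositions of squares.
The isomorphism $X\cong\sdot\cP X$ is written down in degrees at most $3$ and
extended using flips of triangulations, and $\cP\sdot\cD\cong\cD$ requires a
further construction.

We deduce all four assertions from two facts.
\begin{enumerate}
\item If $\cD$ is an augmented stable double category, then evaluation gives an
isomorphism $\cP\sdot\cD\to\cD$. Indeed, a staircase is the union of its maximal
rectangles, and this exhibits $S_n\cD$ as the limit of a zigzag of bijections
(Proposition~\ref{prop:zigzag}).
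\item A simplicial set $X$ is unital 2-Segal \emph{if and only if} $\cP X$ is an
augmented stable double category. Indeed, cutting a triangle off a polygon in
$X$ is the same operation as deleting the first column, or the last row, of a
rectangular grid in $\cP X$ (Proposition~\ref{prop:path}).
\end{enumerate}
Together these show that $\sdot\cD$ is unital 2-Segal, and a triangle identity
gives $X\cong\sdot\cP X$. None of the auxiliary results listed in the previous
paragraph is needed. We take for granted only elementary category theory and the
description of nerves by the Segal condition, recalled in
Remark~\ref{rmk:nerve}.

Let us explain what is owed to later work. We know of two further proofs, both
of which establish a homotopical version of the theorem that we do not treat
here. The first, by the original authors \cite{BOORS2} and surveyed in
\cite{Rov}, uses localized model structures and filtrations of the staircase.
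From it we take the bisimplicial framework, in which $\cP$ is the total
d\'ecalage of Illusie \cite{Ill} and $\sdot$ is its right adjoint. The second,
by Kock and Mikhail \cite{KM}, passes through an intermediate category of
bisimplicial objects equipped with an extra row, an extra column, and the
\emph{abacus maps} of Carlier \cite{Car}. Two consecutive steps of our zigzag
amount to an abacus map. The invertibility of these maps is proved in
\cite[\S 5.2]{KM}, and its lowest case is the bijection between horizontal and
vertical morphisms in \cite[\S 3]{BOORS}. If the augmentation is ignored, the
limit of the zigzag is the codiagonal of Artin and Mazur \cite{AM}, which is
known to be right adjoint to total d\'ecalage; see \cite{CR} and \cite{Ste}.

What appears to be new is the use of the codiagonal formula to prove (1), and
the matching of axioms which gives both directions of (2) at once. Even for
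sets, this saves work over the later proofs. There is no filtration to analyze,
and there are no extra operators whose relations must be verified: the
evaluation map is bisimplicial from the outset, so it only has to be shown
bijective.

In Sections~\ref{sec:segal} and~\ref{sec:double} we recall the two structures
and put their axioms into parallel form. The two facts above are the subject of
Sections~\ref{sec:wald} and~\ref{sec:path}, and we combine them in
Section~\ref{sec:equiv}.

\section{Background on 2-Segal sets}\label{sec:segal}

Let $X$ be a simplicial set. For a nonempty subset $I$ of $[n]=\{0,\dots,n\}$,
we write $X_n\to X_I$ for restriction to the face with vertex set $I$, so that
$X_I$ is a copy of $X_{|I|-1}$. We say that $X$ is \emph{1-Segal} if restriction
to the edges $\{i,i+1\}$ is a bijection
$X_n\to X_1\times_{X_0}\dots\times_{X_0}X_1$ for every $n\geq2$.

Now let $\cT$ be a triangulation of a convex polygon with vertices $0,\dots,n$
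in cyclic order, where $n\geq 2$. Let $X_\cT$ be the set of families of
2-simplices of $X$, one for each triangle of $\cT$, which agree along the
diagonals. Restriction to the triangles gives the \emph{$\cT$-Segal map}
$X_n\to X_\cT$, which for $n=2$ is the identity.

\begin{defn}[\cite{DK}]\label{defn:segal}
The simplicial set $X$ is \emph{2-Segal} if all of its $\cT$-Segal maps are
bijections. It is \emph{unital} if, for $n\geq2$ and $0\leq i<n$, the map
\begin{equation}\label{eq:unital}
s_i\colon X_{n-1}\longrightarrow
\{x\in X_n \mid \text{the edge $\{i,i+1\}$ of $x$ lies in $s_0X_0$}\}
\end{equation}
is a bijection. It is \emph{reduced} if $X_0$ has exactly one element. We write
$\useg$ for the category of unital 2-Segal sets and simplicial maps, and
$\useg_*$ for the full subcategory of reduced ones.
\end{defn}

Since $s_0$ is injective, the target of \eqref{eq:unital} is the pullback
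$X_n\times_{X_1}X_0$, so this is the usual unitality condition. It holds for
every 2-Segal set by \cite{FGKPW}, but we do not use this fact.

A triangulated polygon can be dismantled one triangle at a time. This gives the
following variant of the criteria in \cite[Proposition 2.3.2]{DK} and
\cite[\S 3]{GKT}.

\begin{lem}\label{lem:ear}
A simplicial set $X$ is 2-Segal if and only if, for all $0<k<n$, the
\emph{ear diagram}
\[
\begin{tikzcd}
X_n \arrow[r,"d_k"] \arrow[d] & X_{[n]\setminus\{k\}} \arrow[d]\\
X_{\{k-1,k,k+1\}} \arrow[r,"d_1"'] & X_{\{k-1,k+1\}}
\end{tikzcd}
\]
is a pullback.
\end{lem}

\begin{proof}
Both conditions are trivial for $n=2$, so let $n\geq3$. Call a triangle
$\{k-1,k,k+1\}$ with $0<k<n$ an \emph{ear}. If $\cT$ contains this ear, then its
other triangles form a triangulation $\cT'$ of the polygon on
$[n]\setminus\{k\}$, and the $\cT$-Segal map factors as
\[
X_n\longrightarrow X_2\times_{X_1}X_{[n]\setminus\{k\}}
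\longrightarrow X_2\times_{X_1}X_{\cT'}=X_\cT .
\]
Thus, provided that the $\cT'$-Segal map is a bijection, the $\cT$-Segal map is
a bijection exactly when the ear diagram is a pullback. Every ear lies in some
triangulation, which proves the forward implication.

The converse follows by induction on $n$, because every triangulation contains
an ear. Indeed, choose a triangle $\{i<k<j\}$ of $\cT$ with $j-i$ minimal. If
$k-i>1$, then the other triangle on the diagonal $\{i,k\}$ has its third vertex
between $i$ and $k$, contradicting minimality. Hence $i=k-1$, and likewise
$j=k+1$.
\end{proof}

\section{Augmented stable double categories and their grids}\label{sec:double}

Recall that a double category, or category object in small categories, has
objects, horizontal morphisms $\mono$, vertical morphisms $\epi$, and squares.
We draw horizontal morphisms pointing right and vertical morphisms pointing
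down.

\begin{defn}[\cite{BOORS}]\label{defn:double}
A double category is \emph{stable} if every span and every cospan
\[
\begin{tikzcd}
\bullet \arrow[r,tail] \arrow[d,two heads] & \bullet\\
\bullet & {}
\end{tikzcd}
\qquad\text{and}\qquad
\begin{tikzcd}
{} & \bullet \arrow[d,two heads]\\
\bullet \arrow[r,tail] & \bullet
\end{tikzcd}
\]
extends to exactly one square. An \emph{augmentation} is a set $A$ of objects
such that each object is the target of exactly one horizontal morphism with
source in $A$, and the source of exactly one vertical morphism with target in
$A$. An augmented double category is \emph{pointed} if $A$ has exactly one
element. We write $\asdc$ for the category of augmented stable double categories
and double functors preserving the augmentations, and $\psdc$ for the full
subcategory of pointed ones.
\end{defn}

\begin{rmk}\label{rmk:nerve}
The \emph{nerve} of a double category $\cD$ is the following bisimplicial set;
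see for instance \cite{FPP}. An element of $\cD_{p,q}$ is a \emph{grid}: an
array of objects with rows $0,\dots,p$ and columns $0,\dots,q$, with horizontal
and vertical morphisms between adjacent entries and a square in each cell. Face
maps delete a row or a column, composing where necessary, and degeneracy maps
insert identities.

We use the standard fact that the nerve functor is fully faithful, and that its
essential image consists of the bisimplicial sets which are 1-Segal in each
variable. This is the equivalence between category objects and 1-Segal
simplicial objects, applied once in categories and once in sets.
\end{rmk}

Accordingly, we regard double categories as bisimplicial sets which are 1-Segal
in each variable. A \emph{marked bisimplicial set} is a bisimplicial set $\cD$
with a subset $A\subseteq\cD_{0,0}$, and maps are required to preserve these
subsets. Then $\asdc$ is a full subcategory of marked bisimplicial sets. We
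speak of grids, rows, and columns in any bisimplicial set.

\begin{notn}\label{notn:grid}
Let $\cD$ be a bisimplicial set. The \emph{corner} of a grid in $\cD_{p,q}$ is
its lower left entry, in row $p$ and column $0$; this defines a map
$c\colon\cD_{p,q}\to\cD_{0,0}$. Let $\lambda$ be the face map which deletes the
first column, defined for $q\geq1$, and let $\rho$ be the face map which deletes
the last row, defined for $p\geq1$. They fit into the \emph{column diagram} and
the \emph{row diagram}
\[
\begin{tikzcd}
\cD_{p,q} \arrow[r,"\lambda"] \arrow[d] & \cD_{p,q-1} \arrow[d,"c"]\\
\cD_{0,1} \arrow[r,"\lambda"'] & \cD_{0,0}
\end{tikzcd}
\qquad\text{and}\qquad
\begin{tikzcd}
\cD_{p,q} \arrow[r,"\rho"] \arrow[d] & \cD_{p-1,q} \arrow[d,"c"]\\
\cD_{1,0} \arrow[r,"\rho"'] & \cD_{0,0}.
\end{tikzcd}
\]
The first unlabeled map restricts to row $p$ and columns $0,1$, and the second
to rows $p-1,p$ and column $0$. Note that on $\cD_{0,1}$ the source and target
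maps are $c$ and $\lambda$, while on $\cD_{1,0}$ they are $\rho$ and $c$.
\end{notn}

The next lemma is the counterpart of Lemma~\ref{lem:ear}.

\begin{lem}\label{lem:grid}
A bisimplicial set $\cD$ is a stable double category if and only if all of its
column and row diagrams are pullbacks.
\end{lem}

\begin{proof}
Let $\cD$ be a stable double category, and take a grid in $\cD_{p,q-1}$ together
with a horizontal morphism into its corner. To lift this pair to $\cD_{p,q}$ is
to stack $p$ squares along the left side of the grid, with the given morphism at
the bottom. Working upwards, each square has prescribed bottom and right edges,
so by stability there is exactly one way to do this. Thus the column diagram is
a pullback. For the row diagram we attach $q$ squares along the bottom of a
grid, from left to right, and each has prescribed left and top edges.

Conversely, suppose that the diagrams are pullbacks. For $q\geq 2$, restricting
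to the first two columns and then to the last row gives
\[
\begin{tikzcd}
\cD_{p,q} \arrow[r] \arrow[d,"\lambda"'] &
\cD_{p,1} \arrow[r] \arrow[d,"\lambda"'] &
\cD_{0,1} \arrow[d,"\lambda"]\\
\cD_{p,q-1} \arrow[r] & \cD_{p,0} \arrow[r] & \cD_{0,0}.
\end{tikzcd}
\]
The right half and the outer boundary are column diagrams, so the left half is a
pullback. That is, $\cD_{p,q}\cong\cD_{p,1}\times_{\cD_{p,0}}\cD_{p,q-1}$, and
by induction on $q$ the simplicial set $\cD_{p,\bullet}$ is 1-Segal. Restricting
instead to the last two rows and then to the first column gives
$\cD_{p,q}\cong\cD_{p-1,q}\times_{\cD_{0,q}}\cD_{1,q}$, so $\cD_{\bullet,q}$ is
1-Segal as well. Hence $\cD$ is a double category, and stability is the case
$p=q=1$ of the two diagrams.
\end{proof}

Given $A\subseteq\cD_{0,0}$, we write $\cD^A_{p,q}\subseteq\cD_{p,q}$ for the
set of grids whose corner lies in $A$.

\begin{lem}\label{lem:aug}
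A set $A$ of objects of a stable double category $\cD$ is an augmentation if and
only if all of the maps
\begin{equation}\label{eq:aug}
\lambda\colon\cD^A_{p,q}\to\cD_{p,q-1}\quad(q\geq1),
\qquad
\rho\colon\cD^A_{p,q}\to\cD_{p-1,q}\quad(p\geq1)
\end{equation}
are bijections.
\end{lem}

\begin{proof}
By definition, $A$ is an augmentation exactly when
$\lambda\colon\cD^A_{0,1}\to\cD_{0,0}$ and $\rho\colon\cD^A_{1,0}\to\cD_{0,0}$
are bijections. The unlabeled maps in Notation~\ref{notn:grid} preserve corners,
so by Lemma~\ref{lem:grid} every map in \eqref{eq:aug} is a pullback of one of
these two.
\end{proof}

\section{The Waldhausen construction}\label{sec:wald}

We first recall the staircases from \cite{BOORS}. The double category $\cW_n$
has an object $ij$ for each $0\leq i\leq j\leq n$, one horizontal morphism
$ij\mono il$ for each $i\leq j\leq l$, one vertical morphism $ij\epi kj$ for
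each $i\leq k\leq j$, and one square with vertices $ij$, $il$, $kj$, $kl$ for
each $i\leq k\leq j\leq l$. Its marked objects are the diagonal ones, $ii$. A
grid in $\cW_n$ has a constant first index along each row and a constant second
index along each column, and it is determined by these indices. Hence
\begin{equation}\label{eq:W}
(\cW_n)_{p,q}=
\{\,0\leq i_0\leq\dots\leq i_p\leq j_0\leq\dots\leq j_q\leq n\,\}.
\end{equation}
An order-preserving map $[n]\to[n']$ acts on all the indices, which makes
$\cW_\bullet$ a cosimplicial object.

\begin{defn}
The \emph{$\sdot$-construction} of a marked bisimplicial set $\cD$ is the
simplicial set with $S_n\cD=\Hom(\cW_n,\cD)$, the set of marked maps.
\end{defn}

For an augmented double category, $S_n\cD$ is the set of augmented double
functors $\cW_n\to\cD$ by Remark~\ref{rmk:nerve}, as in \cite{BOORS}. Since
$\cW_0$ is a marked point, we always have $S_0\cD=A$.

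For $0\leq k\leq l\leq n$, let the \emph{rectangle} $R_{k,l}\subseteq\cW_n$ be
the bisimplicial subset of those sequences in \eqref{eq:W} with $i_p\leq k$ and
$l\leq j_0$. Such a sequence is an arbitrary pair of order-preserving maps
$[p]\to\{0,\dots,k\}$ and $[q]\to\{l,\dots,n\}$, so $R_{k,l}$ is representable.
A bisimplicial map $R_{k,l}\to\cD$ is therefore the same as a grid in
$\cD_{k,n-l}$, and the corner of this grid is the image of $kl$.

\begin{ex}
In the following picture of $\cW_3$, the rectangle $R_{1,1}$ has a solid frame
and $R_{2,2}$ has a dashed one. They meet in $R_{1,2}$. The top row is
$R_{0,0}$, and the last column is $R_{3,3}$.
\begin{center}
\begin{tikzpicture}[scale=1.2]
\foreach \y/\x in {0/0,0/1,0/2,0/3,1/1,1/2,1/3,2/2,2/3,3/3}
  {\node (a\y\x) at (\x,-\y) {$\y\x$};}
\foreach \y/\x in {00/01,01/02,02/03,11/12,12/13,22/23}
  {\draw[>->] (a\y)--(a\x);}
\foreach \y/\x in {01/11,02/12,12/22,03/13,13/23,23/33}
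  {\draw[->>] (a\y)--(a\x);}
\draw[gray,thick,rounded corners] (0.65,0.3) rectangle (3.33,-1.35);
\draw[gray,thick,dashed,rounded corners] (1.62,0.42) rectangle (3.45,-2.35);
\end{tikzpicture}
\end{center}
\end{ex}

The following proposition is all that we need to know about $\sdot$.

\begin{prop}\label{prop:zigzag}
Let $\cD$ be an augmented stable double category, let $p,q\geq0$, and put
$n=p+1+q$. Then restriction to $R_{p,p+1}$ is a bijection $S_n\cD\to\cD_{p,q}$.
\end{prop}

\begin{proof}
A sequence in \eqref{eq:W} lies in $R_{k,k}$ exactly when $i_p\leq k\leq j_0$,
and these values of $k$ form a nonempty interval. Hence a bisimplicial map
$\cW_n\to\cD$ is the same as a family of maps $R_{k,k}\to\cD$, for
$0\leq k\leq n$, in which consecutive members agree on
\[
R_{k,k}\cap R_{k+1,k+1}=R_{k,k+1}.
\]
This intersection is obtained from $R_{k,k}$ by deleting the first column, and
from $R_{k+1,k+1}$ by deleting the last row. Moreover, the map is marked exactly
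when it sends the corner $kk$ of each $R_{k,k}$ into $A$. Thus $S_n\cD$ is the
limit of the zigzag
\[
\cD^A_{0,n}\xrightarrow{\ \lambda\ }\cD_{0,n-1}
\xleftarrow{\ \rho\ }\cD^A_{1,n-1}
\xrightarrow{\ \lambda\ }\cdots
\xrightarrow{\ \lambda\ }\cD_{n-1,0}
\xleftarrow{\ \rho\ }\cD^A_{n,0}.
\]
By Lemma~\ref{lem:aug} every arrow is a bijection, so the limit projects
bijectively onto every term. The projection onto $\cD_{p,q}$ is restriction to
$R_{p,p+1}$.
\end{proof}

\section{The path construction}\label{sec:path}

We define the functor in the opposite direction on all simplicial sets,
following \cite{BOORS2}. Write $[p]*[q]=[p+1+q]$ for the ordinal sum, which is a
functor $\Delta\times\Delta\to\Delta$.

\begin{const}
For a simplicial set $X$, let $\cP X$ be the bisimplicial set
\[
(\cP X)_{p,q}=X([p]*[q])=X_{p+1+q},
\]
marked by $A=s_0X_0\subseteq X_1$. In other words, a simplex is regarded as a
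grid whose rows are its first $p+1$ vertices and whose columns are its last
$q+1$ vertices.
\end{const}

\begin{prop}\label{prop:path}
A simplicial set $X$ is a unital 2-Segal set if and only if $\cP X$ is an
augmented stable double category.
\end{prop}

\begin{proof}
Put $n=p+1+q$. In $(\cP X)_{p,q}=X_n$, the last row is the vertex $p$ and the
first column is the vertex $p+1$. Hence
\[
\rho=d_p,\qquad \lambda=d_{p+1},
\]
and the corner of a simplex is its edge $\{p,p+1\}$. The unlabeled maps in
Notation~\ref{notn:grid} are the restrictions to $\{p,p+1,p+2\}$ and to
$\{p-1,p,p+1\}$. So the column diagram is the ear diagram for $k=p+1$, and the
row diagram is the ear diagram for $k=p$. Every ear diagram occurs, namely as
the column diagram for $(p,q)=(k-1,n-k)$. By Lemmas~\ref{lem:ear}
and~\ref{lem:grid}, $X$ is 2-Segal if and only if $\cP X$ is a stable double
category.

Next, the maps \eqref{eq:unital} are precisely the maps
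$s_p\colon X_{n-1}\to(\cP X)^A_{p,q}$ for $(p,q)\neq(0,0)$. For each such pair,
at least one of the two maps in \eqref{eq:aug} is defined, and $s_p$ is a
section of whichever ones are, because $d_ps_p=d_{p+1}s_p=\id$. A section is
bijective exactly when the map it splits is. Thus $X$ is unital if and only if
all of the maps \eqref{eq:aug} for $\cP X$ are bijections, and
Lemma~\ref{lem:aug} completes the proof.
\end{proof}

\begin{rmk}
For a unital 2-Segal set $X$, this is the double category constructed in
\cite[\S 5]{BOORS}. Indeed, its horizontal and vertical categories have as
nerves the two path spaces $X([0]*\bullet)$ and $X(\bullet*[0])$, and its
squares are the 3-simplices, with left, right, top, and bottom edges given by
$d_3$, $d_2$, $d_1$, and $d_0$. By stability, these data determine the
composition of squares.
\end{rmk}

\begin{ex}
Let $X$ be the nerve of a partial monoid, as in \cite[\S 2]{BOORS}. A grid in
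$(\cP X)_{p,q}$ is a composable tuple $(m_1,\dots,m_{p+1+q})$, and its corner is
$m_{p+1}$. The zigzag of Proposition~\ref{prop:zigzag} slides the unit from one
end of a tuple to the other. For $n=2$, the elements of its limit are the
families
\[
(1,a,b),\quad (a,b),\quad (a,1,b),\quad (a,b),\quad (a,b,1).
\]
\end{ex}

\section{The equivalence}\label{sec:equiv}

We can now assemble the two propositions.

\begin{thm}\label{thm:main}
The constructions $\sdot$ and $\cP$ restrict to mutually inverse equivalences
\[
\asdc\simeq\useg\qquad\text{and}\qquad\psdc\simeq\useg_* .
\]
\end{thm}

\begin{proof}
A sequence in \eqref{eq:W} is an order-preserving map $[p]*[q]\to[n]$, and the
objects $ii$ are the degenerate edges of $\Delta[n]$. Thus $\cW_n=\cP\Delta[n]$
as marked bisimplicial sets, naturally in $[n]$. For any simplicial set $X$ and
any marked bisimplicial set $\cD$ we therefore have natural maps
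\begin{align*}
\eta_X&\colon X\to\sdot\cP X, & (x\colon\Delta[n]\to X)&\mapsto\cP x,\\
\varepsilon_\cD&\colon\cP\sdot\cD\to\cD, &
(F\colon\cW_{p+1+q}\to\cD)&\mapsto F(\iota_{p,q}),
\end{align*}
where $\iota_{p,q}\in(\cW_{p+1+q})_{p,q}$ is the identity of $[p]*[q]$. The map
$\eta_X$ is simplicial because $\cP$ is a functor. The map $\varepsilon_\cD$ is
bisimplicial because, for a morphism $(\alpha,\beta)$ of $\Delta\times\Delta$
with target $([p],[q])$,
\[
\varepsilon_\cD\bigl((\alpha,\beta)^*F\bigr)=F(\alpha*\beta)
=(\alpha,\beta)^*F(\iota_{p,q}).
\]
It carries the marking of $\cP\sdot\cD$ onto that of $\cD$, since
$\varepsilon_\cD(s_0a)=a$ for $a\in S_0\cD=A$. Finally,
$(\cP x)(\iota_{p,q})=x$ for $x\in X_{p+1+q}$, which says that
\begin{equation}\label{eq:triangle}
\varepsilon_{\cP X}\circ\cP\eta_X=\id_{\cP X}.
\end{equation}

Let $\cD$ be an augmented stable double category. The grid $\iota_{p,q}$ is the
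generator of $R_{p,p+1}$, so $\varepsilon_\cD$ is an isomorphism by
Proposition~\ref{prop:zigzag}. In particular $\cP\sdot\cD$ is an augmented
stable double category, and so $\sdot\cD$ is a unital 2-Segal set by
Proposition~\ref{prop:path}.

Let $X$ be a unital 2-Segal set. By Proposition~\ref{prop:path}, $\cP X$ is an
augmented stable double category. Hence $\varepsilon_{\cP X}$ is an isomorphism,
and by \eqref{eq:triangle} so is $\cP\eta_X$. This means that $\eta_X$ is
bijective in all positive degrees. In degree $0$ it is the bijection
$s_0\colon X_0\to s_0X_0=S_0\cP X$.

This proves the first equivalence. It restricts to the second because
$S_0\cD=A$ and the augmentation of $\cP X$ is in bijection with $X_0$.
\end{proof}

\begin{rmk}
The argument shows that the Segal conditions play no part in making $\sdot$ and
$\cP$ inverse to each other. The proof of Proposition~\ref{prop:zigzag} uses
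only that the maps \eqref{eq:aug} are bijections, and the second paragraph of
the proof of Proposition~\ref{prop:path} matches this condition with unitality
for an arbitrary simplicial set. Hence the proof above also gives an equivalence
between all marked bisimplicial sets for which the maps \eqref{eq:aug} are
bijections and all simplicial sets for which the maps \eqref{eq:unital} are
bijections. For the latter condition, compare the \emph{stiff} simplicial spaces
of \cite{GKT2}.
\end{rmk}

\end{document}
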